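# Integer and fractional graph packings without the nibble

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haxell and Rödl, for a single graph, and Yuster, for an arbitrary family of graphs, proved that the integer and fractional packing numbers of an $n$-vertex graph differ by $o(n^2)$. We give a short, self-contained proof. The packing is built greedily, guided by a convex relaxation of the fractional cover problem. A half-page convexity argument replaces the random colouring, the concentration estimates and the Frankl–Rödl–Pippenger matching theorem used in Yuster's proof.

## 1. Introduction

Let $\mathcal F$ be a finite or infinite family of nonempty graphs. As in [17], they have no isolated vertices. A *copy* in a graph $G=(V,E)$ is a subgraph isomorphic to a member of $\mathcal F$. We identify a copy $H$ with its edge set and write $v(H)$ for its number of vertices.

The packing number $\nu_{\mathcal F}(G)$ is the maximum number of pairwise edge-disjoint copies. A *fractional packing* gives the copies weights $\psi_H\ge0$ with $\sum_{H\ni e}\psi_H\le1$ for every edge $e$. The maximum total weight of a fractional packing is $\nu^*_{\mathcal F}(G)$. Clearly $\nu_{\mathcal F}(G)\le\nu^*_{\mathcal F}(G)\le|E|$.

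**Theorem 1** (Haxell–Rödl [4], Yuster [17]). *For every $\eta>0$ there is $n_0$ such that, for every family $\mathcal F$ and every graph $G$ with $n\ge n_0$ vertices,*
$$\nu^*_{\mathcal F}(G)-\nu_{\mathcal F}(G)\le\eta n^2 .$$

### Previous proofs

Haxell and Rödl proved the case $|\mathcal F|=1$, with a deterministic algorithm. Yuster gave a much shorter proof that covers all families, with a randomized algorithm. His is the simplest proof I know of. The weighted version of Jing and Mohar [5] follows his argument. Rödl, Schacht, Siggers and Tokushige [11] extended the Haxell–Rödl theorem to hypergraphs.

Yuster's proof quotes three results:

- Szemerédi's regularity lemma [15];
- a counting lemma, adapted from [4], that controls the number of copies through every edge of a suitable subgraph;
- the Frankl–Rödl–Pippenger matching theorem [2], whose standard proofs analyse the Rödl nibble [10] or a random greedy process [12, 14].

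It then refines the regular partition at random, colours the edges at random, and proves that the copy counts in each colour are concentrated.

### What is new

The proof below uses no matching theorem, random refinement, random colouring, concentration inequality or edge-by-edge counting lemma. It has two steps.

1. A greedy argument gives edge weights of total at most $(1+o(1))\nu_{\mathcal F}(G)$ under which *almost every* copy has weight at least $1-o(1)$ (Lemma 2).
2. Averaging these weights over a regular partition, at an extra cost of $o(n^2)$, gives *every* copy weight at least $1-o(1)$. This bounds $\nu^*_{\mathcal F}(G)$ (Lemma 4).

The first step is the main new idea. The second needs only a basic form of the regularity lemma, whose short proof is included. **No outside result is quoted in the proof of Theorem 1**, which occupies Sections 2–4.

Section 5 shows that the proof also gives a deterministic polynomial-time algorithm, Kahn's strengthening [6] of the Frankl–Rödl–Pippenger theorem, and, with the hypergraph removal lemma, the hypergraph case.

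Several ingredients are borrowed. Exponential penalties are standard for packing and covering programs [9]. Adding a quadratic term to stabilize a minimizer is standard in learning theory [1]. The energy increment and the telescoping count in Section 3 are classical [15, 8]. Averaging a cover is the dual of Yuster's projection of a packing to the reduced graph. Keevash and Michaeli [7] transfer fractional vertex covers to clusters in a related way.

Throughout, $y(S)=\sum_{e\in S}y_e$, and $\|\cdot\|$ is the Euclidean norm.

## 2. The greedy step

Let $\mathcal H$ be a family of nonempty subsets of a finite set $E$, each of size at most $r$. Let $t\ge1$ and $\delta>0$, and give the members of $\mathcal H$ weights $\lambda_H\ge0$. Assume that, for all $e\in E$ and all $f\in E\setminus\{e\}$,
$$\sum_{H\ni e}\lambda_H\le1,\qquad \sum_{H\ni e,f}\lambda_H\le\delta,\qquad r^3t^2\exp(2t)\,\delta\le1. \tag{1}$$

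For $U\subseteq E$ and $y\in[0,\infty)^U$ define
$$\Phi_U(y)=\sum_{e\in U}\Big(y_e+\frac{y_e^2}{t}\Big)+\frac1t\sum_{H\in\mathcal H,\ H\subseteq U}w_H(y),
\qquad w_H(y)=\lambda_H\exp\big(t(1-y(H))\big).$$
Let $\mu(U)=\min\Phi_U$. The minimum exists because $\Phi_U$ is continuous and $\Phi_U(y)\ge y(U)$.

One should think of $\mu$ as a soft fractional cover number, in which each constraint $y(H)\ge1$ is replaced by a penalty.

**Lemma 2.** *If $U$ contains a member of $\mathcal H$, then it contains a member $A$ with*
$$\mu(U)\le\mu(U\setminus A)+1+\frac{r+4}{t}.$$
*Consequently $\mu(E)\le\big(1+\frac{r+4}{t}\big)\nu$, where $\nu$ is the maximum number of pairwise disjoint members of $\mathcal H$.*

*Proof.* Below, $H$ ranges over the members contained in $U$. Let $y$ minimize $\Phi_U$. Each partial derivative of $\Phi_U$ at $y$ is nonnegative, and it vanishes if the corresponding coordinate is positive. That is,
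$$\sum_{H\ni e}w_H(y)\le1+\frac{2y_e}{t},\qquad\text{with equality if }y_e>0. \tag{2}$$

Some member $A\subseteq U$ has $y(A)\le1$. Indeed, suppose that $y(H)>1$ for all $H$. Then $w_H(y)\le\lambda_H$, so the left side of (2) is at most $1$. This forces $y=0$, a contradiction.

Fix such an $A$. Let $z$ agree with $y$ on $A$, and with a minimizer of $\Phi_{U\setminus A}$ on $U\setminus A$. Put $D=\|z-y\|$. The function $\Phi_U(x)-\|x\|^2/t$ is convex, and $\nabla\Phi_U(y)\cdot(z-y)\ge0$ by (2). This gives the first inequality below, and $y(A)\le1$ gives the second:
$$\mu(U)+\frac{D^2}{t}\ \le\ \Phi_U(z)\ \le\ \mu(U\setminus A)+1+\frac1t+\frac1t\sum_{H\cap A\ne\emptyset}w_H(z). \tag{3}$$

It remains to bound the last sum. Summing (2) over $e\in A$ gives
$$\sum_{H\cap A\ne\emptyset}w_H(y)\le r+2. \tag{4}$$
For $f\in U\setminus A$, let $b_f$ be the total $\lambda$-weight of the members that contain $f$ and meet $A$. By (1), $b_f\le r\delta$ and $\sum_f b_f\le r^2$, so $\sum_f b_f^2\le r^3\delta$. The function $s\mapsto\exp(t(1-s))$ has Lipschitz constant $t\exp(t)$ on $[0,\infty)$. Hence, by Cauchy–Schwarz and (1),
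$$\sum_{H\cap A\ne\emptyset}\big(w_H(z)-w_H(y)\big)\le t\exp(t)\sum_{f\in U\setminus A}b_f|z_f-y_f|\le t\exp(t)\sqrt{r^3\delta}\;D\le D. \tag{5}$$

Together, (3), (4) and (5) give
$$\mu(U)\le\mu(U\setminus A)+1+\frac{r+3+D-D^2}{t}.$$
Since $D-D^2\le1$, the first assertion follows.

For the second, start with $U=E$ and repeatedly remove such a set $A$. The removed sets are disjoint, so after at most $\nu$ steps $U$ contains no member of $\mathcal H$. At that point $\mu(U)=0$. ∎

## 3. Repairing an almost-cover

Let $G=(V,E)$ have $n$ vertices and adjacency matrix $g:V\times V\to\{0,1\}$. For nonempty $X,Y\subseteq V$, possibly equal, let $d(X,Y)$ be the mean of $g$ on $X\times Y$. Call $(X,Y)$ *$\gamma$-regular* if
$$\Big|\sum_{(u,v)\in S\times T}\big(g(u,v)-d(X,Y)\big)\Big|\le\gamma|X||Y|\qquad\text{for all }S\subseteq X,\ T\subseteq Y .$$

**Lemma 3** (Szemerédi). *For every $\gamma>0$ there is $M$ such that the vertex set of every graph has a partition into at most $M$ parts for which the ordered pairs $(X,Y)$ of parts that are not $\gamma$-regular satisfy $\sum|X||Y|\le\gamma n^2$.*

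*Proof.* For a partition $\mathcal P$, let $g_{\mathcal P}$ be the matrix equal to $d(X,Y)$ on each block $X\times Y$. Suppose that $\mathcal P$ has $m$ parts and fails the conclusion. Choose witnesses $S,T$ for each irregular pair, and refine $\mathcal P$ by all these sets. The resulting partition $\mathcal Q$ has at most $m4^m$ parts.

For an irregular pair, the sum of $g_{\mathcal Q}-g_{\mathcal P}$ over $S\times T$ exceeds $\gamma|X||Y|$ in absolute value. By Cauchy–Schwarz, its sum of squares over $X\times Y$ exceeds $\gamma^2|X||Y|$. Since $g_{\mathcal Q}-g_{\mathcal P}$ is orthogonal to $g_{\mathcal P}$,
$$\|g_{\mathcal Q}\|^2-\|g_{\mathcal P}\|^2=\|g_{\mathcal Q}-g_{\mathcal P}\|^2>\gamma^3n^2 .$$
These squared norms lie in $[0,n^2]$. So, starting from $\{V\}$, we succeed after at most $\gamma^{-3}$ refinements. ∎

**Lemma 4.** *For every integer $r\ge1$ and every $0<\varepsilon<1/2$ there are $c>0$ and $n_1$ with the following property. Let the members of $\mathcal F$ have at most $r$ edges, let $G=(V,E)$ have $n\ge n_1$ vertices, and let $y\in[0,\infty)^E$. Call a copy $H$ light if $y(H)<1-\varepsilon$. If*
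$$\sum_{H\text{ light}}n^{-v(H)}<c,$$
*then $\nu^*_{\mathcal F}(G)\le y(E)+3\varepsilon n^2$.*

*Proof.* We may assume that all $y_e\le1$, since truncating at $1$ does not change which copies are light. We also regard $y$ as a symmetric matrix that vanishes wherever $g$ does.

Apply Lemma 3 with $\gamma=\varepsilon^{r+1}/(r+1)^2$. Call a pair $(X,Y)$ of parts *good* if it is $\gamma$-regular, $d(X,Y)\ge\varepsilon$, and $|X|,|Y|\ge\varepsilon n/M$. At most $\frac12(\gamma+\varepsilon+2\varepsilon)n^2\le2\varepsilon n^2$ edges lie in pairs that are not good. Put $x_e=1$ on these edges. For an edge $e$ in a good pair, let $x_e$ be the average of $y$ over the edges of that pair. Then
$$x(E)\le y(E)+2\varepsilon n^2 .$$

We claim that $x(H)\ge1-2\varepsilon$ for every copy $H$. Given this, every fractional packing $\psi$ satisfies
$$(1-2\varepsilon)\sum_H\psi_H\le\sum_H\psi_H\,x(H)\le x(E), \tag{6}$$
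and the lemma follows because $\sum_H\psi_H\le n^2/2$.

Suppose, then, that some copy $F$ has $x(F)<1-2\varepsilon$. All its edges lie in good pairs. Name its vertices $1,\dots,h$, where $h\le2r$, and let $X_i$ be the part containing $i$. These parts need not be distinct, and each has size at least $\varepsilon n/M$. Choose $v_i\in X_i$ uniformly and independently, and put
$$I=\prod_{ij\in F}g(v_i,v_j),\qquad d_{ij}=d(X_i,X_j),\qquad p=\prod_{ij\in F}d_{ij}\ge\varepsilon^r .$$

For any edge $ab\in F$ and any $\phi:V\times V\to[0,1]$,
$$\Big|\,\mathbb E\Big[\phi(v_a,v_b)\prod_{ij\in F\setminus\{ab\}}g(v_i,v_j)\Big]-\mathbb E\big[\phi(v_a,v_b)\big]\prod_{ij\in F\setminus\{ab\}}d_{ij}\,\Big|\le r\gamma. \tag{7}$$
To see this, replace the factors $g(v_i,v_j)$ by $d_{ij}$ one at a time. With all variables except $v_i,v_j$ fixed, the other factors multiply to $\alpha(v_i)\beta(v_j)$ for some $[0,1]$-valued functions $\alpha,\beta$. The error is bilinear in $\alpha$ and $\beta$, so its absolute value is maximized by indicator functions. By regularity it is at most $\gamma$.

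Taking $\phi=g$ and $\phi=y$ in (7) gives
$$\mathbb E[I]\ge p-r\gamma,\qquad \mathbb E[I\,y(v_a,v_b)]\le p\,x_{ab}+r\gamma .$$
Therefore the random variable $Z=I\cdot\big(1-\varepsilon-\sum_{ab\in F}y(v_a,v_b)\big)$ satisfies
$$\mathbb E[Z]\ge p\big(1-\varepsilon-x(F)\big)-r(r+1)\gamma\ge\varepsilon^{r+1}-r(r+1)\gamma\ge\gamma .$$

Since $Z\le1$, at least $\gamma(\varepsilon n/M)^h$ tuples $(v_1,\dots,v_h)$ have $Z>0$. At most $h^2n^{h-1}$ of them have a repeated vertex. Each of the others gives a light copy on $h$ vertices, and each copy arises at most $h!$ times. For large $n$ there are thus at least $cn^h$ such copies, where
$$c=\frac{\gamma(\varepsilon/M)^{2r}}{2\,(2r)!}.$$
This contradicts the hypothesis. ∎

## 4. Proof of Theorem 1

Fix $0<\varepsilon<1/2$. Suppose first that every member of $\mathcal F$ has at most $r$ edges, and hence at most $k=2r$ vertices. Let $n$ be large in terms of $r$ and $\varepsilon$. Let $\mathcal H$ be the set of copies in $G=(V,E)$, and put
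$$C=k2^{k^2},\qquad\lambda_H=\frac{n^{2-v(H)}}{C},\qquad\delta=\frac1n,\qquad t=\Big\lfloor\frac{\ln n}{4}\Big\rfloor .$$

Any $j$ given vertices lie in at most $2^{k^2}n^{h-j}$ copies with $h$ vertices. So the copies containing them have total $\lambda$-weight at most $n^{2-j}$. One edge spans two vertices, and two edges span at least three. Also $\exp(2t)\le\sqrt n$. Hence (1) holds for large $n$, and Lemma 2 gives
$$\mu(E)\le\nu_{\mathcal F}(G)+\varepsilon n^2\le n^2. \tag{8}$$

Let $y$ minimize $\Phi_E$. Each light copy $H$ contributes at least $\lambda_H\exp(\varepsilon t)/t$ to $\Phi_E(y)\le n^2$. Thus
$$\sum_{H\text{ light}}n^{-v(H)}\le Ct\exp(-\varepsilon t),$$
which tends to $0$ as $n\to\infty$. By Lemma 4,
$$\nu^*_{\mathcal F}(G)\le y(E)+3\varepsilon n^2\le\mu(E)+3\varepsilon n^2. \tag{9}$$
Together, (8) and (9) give $\nu^*_{\mathcal F}(G)-\nu_{\mathcal F}(G)\le4\varepsilon n^2$.

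For a general family, take $r=\lceil1/\varepsilon\rceil$ and discard the members with more than $r$ edges. Their copies carry total weight at most $|E|/r\le\varepsilon n^2$ in any fractional packing, and discarding them cannot increase $\nu_{\mathcal F}(G)$. Hence
$$\nu^*_{\mathcal F}(G)-\nu_{\mathcal F}(G)\le5\varepsilon n^2$$
whenever $n$ is large in terms of $\varepsilon$ alone. Taking $\varepsilon\le\eta/5$ completes the proof. ∎

## 5. Consequences of the proof

### A deterministic algorithm

Let $\mathcal F$ be fixed and finite, and use the parameters $\lambda$ and $t$ of Section 4. Start with $U=E$. While $U$ contains a copy, estimate $\mu(U\setminus A)$ to within $1/t$ for every copy $A\subseteq U$, and remove a copy with the largest estimate.

By Lemma 2, each step lowers $\mu(U)$ by at most $1+(r+6)/t$. The algorithm does not depend on $\varepsilon$, so by (9) it finds at least
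$$\frac{\mu(E)}{1+(r+6)/t}\ge\nu^*_{\mathcal F}(G)-o(n^2)$$
edge-disjoint copies.

Each estimate takes polynomial time. Indeed, the minimizer of $\Phi_U$ lies in $[0,1]^U$, since $y_e>1$ would make the left side of (2) at most $1$. On this cube $\Phi_U$ is an explicit convex function with polynomially many terms and polynomially bounded gradient. The ellipsoid method approximates the minimum of such a function in deterministic polynomial time [3, Section 4.3].

For a fixed infinite family and fixed $\eta>0$, first discard the large members as in Section 4. For large $n$ this gives a packing of size at least $\nu^*_{\mathcal F}(G)-\eta n^2$. We thus recover the algorithmic result of [17] without randomness and without computing a regular partition.

### Kahn's matching theorem

In the setting of Section 2, the inequality $\exp(ts)/t\ge s$ and the first condition in (1) give
$$\Phi_E(y)\ge y(E)+\sum_H\lambda_H\big(1-y(H)\big)\ge\sum_H\lambda_H .$$
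By Lemma 2, $\mathcal H$ therefore has at least $\big(1+\frac{r+4}{t}\big)^{-1}\sum_H\lambda_H$ disjoint members. For fixed $r$, we may let $t\to\infty$ as $\delta\to0$.

This is Kahn's theorem [6] that a fractional matching with small pair weights can be rounded with small relative loss. Taking $\lambda_H=1/\Delta$, where $\Delta$ is the maximum degree, gives the Frankl–Rödl–Pippenger theorem. So the matching theorem that [17] quotes is a by-product of Lemma 2.

### Hypergraphs

For fixed $s$, Theorem 1 holds for $s$-uniform hypergraphs with error $\eta n^s$. For $|\mathcal F|=1$ this is the theorem of [11]. To prove it, we replace Section 3 by the partite hypergraph removal lemma of Gowers and of Nagle, Rödl, Schacht and Skokan, in the form stated in [16]:

> Fix an $s$-uniform hypergraph $F$ on $\{1,\dots,h\}$. Let $|V|=n$, and let $R_f\subseteq V^f$ for each $f\in F$. If only $o(n^h)$ tuples $v\in V^h$ satisfy $v|_f\in R_f$ for all $f$, then one can delete $o(n^s)$ elements from each $R_f$ so that no such tuple remains.

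As before, we may assume that the members of $\mathcal F$ have at most $r$ edges. Let $1/\varepsilon$ be a large integer. Run Section 4 with $k=sr$, $C=k2^{k^s}$ and $\lambda_H=n^{s-v(H)}/C$. This gives $y\in[0,1]^E$ with $y(E)\le\nu_{\mathcal F}(G)+o(n^s)$ and with $o(n^{v(F)})$ light copies of each $F\in\mathcal F$. Round each $y_e$ up to a multiple $x_e$ of $\varepsilon$.

Consider each of the boundedly many pairs $(F,a)$, where $F\in\mathcal F$ and $a$ assigns to the edges of $F$ nonnegative multiples of $\varepsilon$ with sum less than $1-\varepsilon$. Let $R_f$ consist of all orderings of the edges $e$ with $x_e=a_f$. Every tuple counted in the removal lemma has a repeated vertex or gives a light copy, so the lemma applies.

Reset $x_e=1$ on the $o(n^s)$ edges that have an ordering deleted for some $(F,a)$. Now $x(H)\ge1-\varepsilon$ for every copy, and $x(E)\le\nu_{\mathcal F}(G)+(\varepsilon+o(1))n^s$. The calculation in (6) finishes the proof.

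### Why a removal-type step remains

Theorem 1 implies the Ruzsa–Szemerédi theorem [13], so some ingredient of that strength is unavoidable.

Suppose that an $n$-vertex graph has $N$ triangles and that each edge lies in exactly one of them. Replace every vertex by two nonadjacent twins. The result is an edge-disjoint union of $N$ octahedra, and every copy of $K_4$ minus an edge lies inside one of them. An octahedron is edge-transitive and has twelve edges. For this five-edge graph we therefore have $\nu^*=12N/5$ and $\nu\le2N$, and Theorem 1 forces $N=o(n^2)$.
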